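# Outage-Optimal Input Covariances: Telatar's Problem for Large MIMO Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the input covariance that maximizes the outage capacity of a large i.i.d. Rayleigh channel with $t$ transmit antennas, $r$ receive antennas and signal-to-noise ratio $P$. When either $r$ or $t$ is large, there is a sharp transition at the outage level $\Phi\big(\tfrac{P}{1+P}\sqrt{r^3/t}\big)$, where $\Phi$ is the normal distribution function. Below this level equal power on all antennas is exactly and uniquely optimal, and above it equal power is not optimal. When $r$ is large we also find the optimizer above the transition. It puts equal power on some antennas, a smaller power on at most one more, and nothing on the rest. The exceptional antenna cannot be dispensed with: Telatar's conjecture, which excludes it, fails at every outage level above $1/2$, for every $t\ge2$ and all large $r$. The results hold at fixed outage levels, for all ratios $r/t$, and for all $P$ up to any fixed power of the array size. For arrays of every size, we show that no antenna is switched off at outage levels below $1/2$.

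## 1 Introduction and Preliminaries

A multiple-input multiple-output (MIMO) link whose fading stays constant over a codeword is judged by its outage capacity, the largest rate that it supports with a prescribed probability. Computing this quantity involves two problems. One must find the distribution of the mutual information for a given input, and one must find the best input.

The first problem is well understood when the antennas have equal power. Chen and McKay [1] wrote the moment generating function as the Hankel determinant of a deformed Laguerre weight, characterized it through Painlevé V, and analyzed its Coulomb fluid approximation. See [2, 3] for later developments. They take equal power as a working choice and point out that the optimal input is unknown. This paper is about that second problem.

Telatar [4] conjectured that the optimum always divides the power equally among a subset of the antennas. Abbe, Huang and Telatar [5] proved this for one receive antenna. Li, Yan and Gu [6] found a counterexample with $r=t=2$. Their examples have outage probability about $0.9$, and their numerical search found none with $r=3$ or $4$. They suggested that the conjecture is safe at practical outage levels. Levin and Loyka [7] obtained equal power below level $1/2$ in an asymptotic setting, where the mutual information is replaced by its Gaussian limit. These works leave open where equal power stops being optimal, and what replaces the conjecture when it fails.

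We answer both questions for large arrays. Our conclusions concern the exact optimizer of the finite channel. A central limit theorem cannot identify it, because the difference between two nearby covariances is smaller than the error of the approximation. We work instead with exact formulas for derivatives of the outage probability, and determine their signs.

The rest of this section states the results. Section 2 derives the derivative formulas and the optimality conditions. Section 3 shows that a non-uniform optimizer must have very small fluctuations. Section 4 analyzes that regime and completes the proofs. The Appendix collects the probability inequalities that we use.

### 1.1 Outage Capacity and Telatar's Conjecture

Let $H$ be an $r\times t$ matrix of independent standard complex Gaussians, known only to the receiver. With unit noise and a Gaussian input of covariance $Q\ge0$, the mutual information and outage probability are

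$$\mathcal I=\log\det(\mathbf I+HQH^\dagger),\qquad F(R;Q)=\Pr(\mathcal I\le R).$$

For $0<\epsilon<1$, let $C_\epsilon(Q)$ be the $\epsilon$-quantile of $\mathcal I$. The outage capacity is the maximum of $C_\epsilon(Q)$ subject to $\operatorname{tr}Q\le P$ [4]. We call a maximizer *optimal*.

An optimal $Q$ exists by compactness, has trace $P$, and minimizes $F(R;\cdot)$ at $R=C_\epsilon(Q)$. We call $Q=(P/t)\mathbf I$ *uniform*. Telatar's conjecture asserts that the nonzero eigenvalues of an optimal $Q$ are equal.

### 1.2 The Optimal Covariance for Large Arrays

Put

$$z=\Phi^{-1}(\epsilon),\qquad \kappa=\frac{P}{1+P}\sqrt{\frac{r^3}{t}},\qquad \sigma=\frac{\sqrt{r\operatorname{tr}Q^2}}{1+P},\qquad s=r\sigma .$$

When $\operatorname{tr}Q=P$, the number $s$ ranges from $\kappa$, for uniform $Q$, to $\kappa\sqrt t$, for $Q$ of rank one.

**Theorem 1:** Let $0<\delta<1/2$ and $A>0$. There is $N_0$ such that the following hold whenever $t\ge2$, $rt\ge N_0$, $0<P\le (rt)^A$ and $\delta\le\epsilon\le1-\delta$.

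(i) If $z\le\kappa-\delta$, the uniform covariance is the only optimal covariance.

(ii) If $z\ge\kappa+\delta$, the uniform covariance is not optimal.

**Theorem 2:** Let $0<\delta<1/2$ and $A>0$. There is $r_0$ such that the following hold for every optimal $Q$ whenever $r\ge r_0$, $t\ge2$, $0<P\le r^A$ and $\delta\le\epsilon\le1-\delta$.

(i) Either $Q$ is uniform, or its eigenvalues are $(a,\dots,a,b,0,\dots,0)$ with $0\le b<a$.

(ii) $|s-s^*|\le\delta$, where $s^*$ is the point of $[\kappa,\kappa\sqrt t]$ nearest to $z$.

(iii) $Q$ is uniform if $z\le\kappa-\delta$, and has rank one if $z\ge\kappa\sqrt t+\delta$.

A spectrum of the form in (i) is determined by $P$ and $s$. In particular, $a$ has multiplicity $\lfloor P^2/\operatorname{tr}Q^2\rfloor$.

**Corollary:** Fix $\epsilon>1/2$ and let $P=2z/\sqrt{3r^3}$. For all large $r$ and every $t\ge2$, each optimal $Q$ has exactly two nonzero eigenvalues. Their ratios to $P$ tend to $(1\pm2^{-1/2})/2$ as $r\to\infty$.

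Indeed, $\kappa\sqrt t\to2z/\sqrt3$, so Theorem 2(ii) gives $s\to z$ and $\operatorname{tr}Q^2/P^2\to3/4$.

**Remark 1.** Since $\kappa>0$, Theorem 1 proves Telatar's conjecture for large arrays at every fixed level below $1/2$. By the Corollary, $1/2$ cannot be replaced by any larger constant.

**Remark 2.** The value $s^*$ has a simple interpretation. When $r$ is large and $s$ is bounded, Section 4 gives

$$C_\epsilon(Q)=r\log(1+P)+\frac{zs-s^2/2+o(1)}{r}.$$

Unequal powers lower the mean by a term quadratic in $s$ and widen the distribution by a term linear in $s$. Above level $1/2$ these effects compete, and they balance at $s=z$. This expansion does not explain the form in Theorem 2(i), which comes from a third derivative.

## 2 Exact Characterization via Unitary Invariance

### 2.1 Preliminaries on Weighted Densities

By unitary invariance we may take $Q=\operatorname{diag}(q_1,\dots,q_t)$, with $q_1\ge\dots\ge q_t$ and $\sum q_j=P$. Let $h_j$ be the columns of $H$, and set

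$$W=H^\dagger H,\quad \Gamma_j=W_{jj},\quad M=HQH^\dagger,\quad K=(\mathbf I+M)^{-1},\quad G=H^\dagger KH,\quad T_j=q_jG_{jj}.$$

Then

$$GQG\le G,\qquad \sum_jT_j=r-\operatorname{tr}K. \tag{2.1}$$

We also write $\hat q_j=q_j/(1+P)$ and

$$N=\sum_j\hat q_j(h_jh_j^\dagger-\mathbf I),\qquad X=\operatorname{tr}N=\sum_j\hat q_j(\Gamma_j-r).$$

The variable $X$ has mean $0$ and variance $\sigma^2$. Since $\mathbf I+M=(1+P)(\mathbf I+N)$, fact (A1) of the Appendix gives

$$\mathcal I\le r\log(1+P)+X,\qquad \Pr(X\le0)\ge\tfrac12. \tag{2.2}$$

For a random variable $\psi$, define the weighted density

$$\langle\psi\rangle(R)=\frac{d}{dR}E[\psi;\ \mathcal I\le R],\qquad f=\langle1\rangle .$$

A prime denotes $d/dR$.

The function $F$ is smooth in $R>0$ and $Q\ne0$, up to the boundary of the cone $Q\ge0$. To see this, write $H=\sqrt\Gamma\,\hat H$, where $\Gamma=\operatorname{tr}W$ has a gamma distribution and is independent of $\hat H$. On the set $\mathcal I=R$ we have $\Gamma\,\partial\mathcal I/\partial\Gamma=r-\operatorname{tr}K\ge1-e^{-R}$. The root $\Gamma^*$ of $\mathcal I=R$ therefore has derivatives in $(R,Q)$ bounded by polynomials in $\Gamma^*$, and the gamma density dominates these. The same argument shows that $f>0$, and that $\langle\psi\rangle$ is smooth when $\psi$ is a polynomial in the entries of $G$.

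### 2.2 Derivatives of the Outage Probability

Write $\partial_{ij}=\partial/\partial Q_{ij}$, treating $Q_{ij}$ and $Q_{ji}$ as independent variables. For distinct $i,j,k$, and at a diagonal $Q$, define

$$\Omega_{ij}=\partial_{ij}\partial_{ji}F,\qquad \Theta_{ijk}=\partial_{ij}\partial_{jk}\partial_{ki}F,\qquad Z_{ijk}=G_{ji}G_{kj}G_{ik}.$$

**Lemma 1.** *We have $\partial_{ii}F=-\langle G_{ii}\rangle$, and*

$$\Omega_{ij}=\langle|G_{ij}|^2\rangle'+\langle G_{ii}G_{jj}\rangle, \tag{2.3}$$

$$\Theta_{ijk}=-\langle Z_{ijk}\rangle''-\big\langle G_{ii}|G_{jk}|^2+G_{jj}|G_{ik}|^2+G_{kk}|G_{ij}|^2\big\rangle'-\big\langle G_{ii}G_{jj}G_{kk}+\overline{Z_{ijk}}\big\rangle . \tag{2.4}$$

*Moreover,*

$$(q_i-q_j)\Omega_{ij}=\partial_{ii}F-\partial_{jj}F,\qquad (q_i-q_j)\Theta_{ijk}=\Omega_{ik}-\Omega_{jk}. \tag{2.5}$$

*Proof.* We have $\partial_{ab}\mathcal I=G_{ba}$ and $\partial_{ab}G_{cd}=-G_{ca}G_{bd}$. Differentiate $E\chi(\mathcal I)$ for a smooth test function $\chi$, and move the derivatives of $\chi$ onto the weighted densities. This gives the first three formulas.

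Unitary invariance gives $\mathcal LF=0$, where

$$\mathcal L=\sum_bQ_{jb}\partial_{ib}-\sum_aQ_{ai}\partial_{aj}.$$

At a diagonal $Q$, this operator equals $(q_j-q_i)\partial_{ij}$. Applying $\partial_{ji}$ to $\mathcal LF=0$ gives the first identity in (2.5). Applying $\partial_{jk}\partial_{ki}$ gives the second. ∎

**Lemma 2.** *If $Q$ is optimal and $R=C_\epsilon(Q)$, then*

$$\Omega_{ij}\le0\ \text{ when } q_i\ne q_j,\qquad \Omega_{ij}\ge0\ \text{ when } q_i,q_j>0 .$$

*Proof.* If $q_i>q_j$, we may move power from antenna $i$ to antenna $j$. Hence $\partial_{jj}F\ge\partial_{ii}F$, and (2.5) gives $\Omega_{ij}\le0$.

If $q_i,q_j>0$, we may perturb the real or imaginary part of $Q_{ij}$ in either direction. Both second derivatives are then nonnegative, and their sum is $4\Omega_{ij}$. ∎

### 2.3 Idle Antennas

The first-order conditions already give a result for arrays of every size.

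**Theorem 3:** For all $r,t,P$ and all $\epsilon<1/2$, every optimal covariance is nonsingular.

*Proof.* Suppose that $q_t=0$. Then $h_t$ is independent of $K$ and $\mathcal I$, so $\langle G_{tt}\rangle=\langle\operatorname{tr}K\rangle$. Optimality gives $\langle G_{tt}\rangle\le\langle G_{ii}\rangle$ whenever $q_i>0$. Multiply by $q_i$, sum, and use (2.1) to obtain

$$(1+P)\langle\operatorname{tr}K\rangle\le rf .$$

On the set $\mathcal I=R$, the arithmetic–geometric mean inequality gives $\operatorname{tr}K\ge re^{-R/r}$. Hence $R\ge r\log(1+P)$, and (2.2) forces $\epsilon\ge1/2$. ∎

## 3 Characterization via Integration by Parts

We prove Theorems 1 and 2 along arbitrary sequences of admissible parameters and optimal covariances. A large parameter $n$, equal to $r$ or $t$, will be specified in each case.

For a random variable $Y$, we write $Y=O(y)$ if $\|Y\|_p\le C_p\,y$ for every fixed $p$ and all large $n$. These bounds are uniform in the antenna indices, and they can be multiplied by Hölder's inequality. An event holds *with overwhelming probability* if its complement has probability smaller than every fixed power of $1/n$. Thus $Y=O(y)$ implies $|Y|\le n^\theta y$ with overwhelming probability, for each fixed $\theta>0$.

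### 3.1 Preliminaries on Gaussian Integration by Parts

Gaussian integration by parts is a standard tool for MIMO channels [8]. We use it, as in Malliavin calculus, to control densities. Put

$$c_j=\min(1,r\hat q_j),\qquad S^2=\sum_jc_j^2,\qquad \ell=S/\sqrt r .$$

If all $r\hat q_j\le1$, then $\ell=\sigma$.

Let $\mathcal V$ be the derivative at $y=0$ along the flow $h_j\mapsto e^{yc_j/2}h_j$. With $c=\operatorname{diag}(c_j)$,

$$\mathcal V\mathcal I=\tau:=\sum_jc_jT_j,\qquad \mathcal VG=\tfrac12(cG+Gc)-GQcG, \tag{3.1}$$

and

$$E[\mathcal V\psi]=E[\Xi\psi],\qquad \Xi=\sum_jc_j(\Gamma_j-r).$$

Define

$$\mathcal D\psi=\frac{\Xi\psi}{\tau}-\mathcal V\Big(\frac\psi\tau\Big).$$

Then $E[\psi\chi'(\mathcal I)]=E[\chi(\mathcal I)\mathcal D\psi]$. The singularity at $\tau=0$ is harmless under the moment bounds below, as one sees by first adding a small constant to $\tau$. It follows that

$$\langle\psi\rangle'=-\langle\mathcal D\psi\rangle,\qquad \sup_R\big|\langle\psi\rangle^{(m-1)}\big|\le\|\mathcal D^m\psi\|_1,\qquad |u|^m\big|E[\psi e^{iu\mathcal I}]\big|\le\|\mathcal D^m\psi\|_1 . \tag{3.2}$$

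**Lemma 3.**

*(a) If $r\to\infty$, then $S^2/\tau=O(1)$.*

*(b) Suppose that $S^2/\tau=O(1)$ and that all $G_{jj}=O(g)$. If $\psi$ is a monomial of degree $d$ in the entries of $G$, or a convex combination of such monomials, then $\mathcal D^m\psi=O(\ell^{-m}g^d)$ for every fixed $m\ge0$.*

*Proof.* (a) Let $e_j=h_j/\|h_j\|$. Since $G_{jj}\ge\Gamma_j/(1+e_j^\dagger Me_j)$, for $q_j>0$ we have

$$\frac{c_j}{T_j}\le1+\frac r{\Gamma_j}\cdot\frac{1+\sum_{i\ne j}q_i|e_j^\dagger h_i|^2}{1+P}=O(1).$$

By Jensen's inequality, $S^2/\tau\le\sum_j(c_j^2/S^2)(c_j/T_j)$, which is $O(1)$.

(b) Write $G=B^\dagger B$ with $B=K^{1/2}H$. Then $0\le BQc^kB^\dagger\le S^k\mathbf I$ for each $k\ge0$. Iterating (3.1) therefore gives

$$|\mathcal V^kG_{ij}|\le C_kS^k\sqrt{G_{ii}G_{jj}},\qquad |\mathcal V^k\tau|\le C_kS^k\tau .$$

Also $\Xi=O(\sqrt rS)$, and $\mathcal V^k\Xi=\sum_j c_j^{k+1}\Gamma_j=O(rS^{k+1})$ for $k\ge1$. In both cases $\mathcal V^k\Xi=O((\sqrt rS)^{k+1})$.

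Each term of $\mathcal D^m\psi$ has the form

$$\tau^{-m}\,\mathcal V^{k_0}\psi\prod_a\frac{\mathcal V^{k_a}\tau}{\tau}\prod_b\mathcal V^{l_b}\Xi,\qquad k_0+\sum_ak_a+\sum_b(l_b+1)=m .$$

It is therefore $O(S^{-2m}(\sqrt rS)^mg^d)=O(\ell^{-m}g^d)$. ∎

### 3.2 Unequal Powers Force Small Fluctuations

**Proposition 1.** *Let $n=r\to\infty$, $P\le r^A$ and $\delta\le\epsilon\le1-\delta$. If an optimal $Q$ is not uniform, then $\sigma\le r^{-9/10}$ for all large $r$.*

The rest of this subsection proves the proposition.

If $\ell\le r^{-9/10}$, then $S<1$. No $c_j$ is then truncated, so $\sigma=\ell$ and we are done. We therefore suppose that $\ell>r^{-9/10}$, that is, $\sqrt rS>r^{1/10}$, and derive a contradiction.

Let $J=\{i:q_i=q_1\}$. On each of $J$ and $J^c$, choose weights $w_j$ that sum to one and are proportional to $q_j$. If all powers in $J^c$ vanish, use equal weights there. Put

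$$\mathcal A=\sum_{i\in J,\,j\notin J}w_iw_j|G_{ij}|^2,\qquad \mathcal B=\sum_{i\in J,\,j\notin J}w_iw_jG_{ii}G_{jj},\qquad \omega=\langle\mathcal B-\mathcal D\mathcal A\rangle .$$

By (2.3), (3.2) and Lemma 2,

$$\omega(R)=\sum_{i\in J,\,j\notin J} w_iw_j\Omega_{ij}\le0\qquad\text{at } R=C_\epsilon(Q). \tag{3.3}$$

We show that in fact $\omega(R)>0$. Fix $\theta=1/50$.

*Step 1: a lower bound for $\mathcal B$.* We have $G_{jj}\ge\Gamma_j/(1+\operatorname{tr}M)$. With overwhelming probability, $\operatorname{tr}M\le2rP$ and both weighted averages of the $\Gamma_j$ are at least $r/2$. Hence, with overwhelming probability,

$$\mathcal B\ge r^{-2A}/64 . \tag{3.4}$$

*Step 2: $\mathcal A$ is much smaller than $\mathcal B$.* We claim that, with overwhelming probability,

$$\mathcal A\le5r^{\theta-1}\mathcal B. \tag{3.5}$$

First consider the event $\operatorname{tr}K<r/2$. By (2.1), $\sum_iq_i|G_{ij}|^2\le G_{jj}$, and so $\mathcal A\sum_{i\in J}T_i\le\mathcal B$. Likewise $\mathcal A\sum_{j\notin J}T_j\le\mathcal B$. Adding these inequalities and using $\sum T_j>r/2$ gives $\mathcal A\le4\mathcal B/r$.

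Now consider the event $\operatorname{tr}K\ge r/2$. For a pair $i,j$, let $\tilde K$ be the matrix $K$ formed without these two columns, and put $\tilde G_{ab}=h_a^\dagger\tilde Kh_b$. Then $K\le\tilde K\le\mathbf I$. The corresponding $2\times2$ block of $G$ equals $\tilde G(\mathbf I+\operatorname{diag}(q_i,q_j)\tilde G)^{-1}$, from which

$$\frac{|G_{ij}|^2}{G_{ii}G_{jj}}\le\frac{|\tilde G_{ij}|^2}{\tilde G_{ii}\tilde G_{jj}} .$$

Condition on $\tilde K$, with $\operatorname{tr}\tilde K\ge r/2$. A Chernoff bound gives $\tilde G_{jj}\ge r/4$, except with probability exponentially small in $r$. Given $h_i$, the variable $\tilde G_{ij}$ is a centered complex Gaussian of variance $h_i^\dagger\tilde K^2h_i\le\tilde G_{ii}$. Hence $|\tilde G_{ij}|^2\le r^\theta\tilde G_{ii}$, except with probability $e^{-r^\theta}$.

The event

$$E_{ij}=\{\operatorname{tr}K\ge r/2,\ |G_{ij}|^2>4r^{\theta-1}G_{ii}G_{jj}\}$$

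thus has probability smaller than every power of $1/r$, uniformly in $i,j$. So does the mean of $\mathcal Z=\sum w_iw_j\Gamma_i\Gamma_j1_{E_{ij}}$. On both events we have $\mathcal A\le4r^{\theta-1}\mathcal B+\mathcal Z$, and (3.5) follows from (3.4) and Markov's inequality.

*Step 3: the weight in $\omega$ is usually positive.* The bounds in the proof of Lemma 3, with the Cauchy–Schwarz inequality, give

$$|\mathcal D\mathcal A|\le C\,\frac{(|\Xi|+S)\mathcal A+S\sqrt{\mathcal A\mathcal B}}{\tau}.$$

With overwhelming probability, $|\Xi|\le r^\theta\sqrt rS$ and $\tau\ge r^{-\theta}S^2$. By (3.5),

$$|\mathcal D\mathcal A|\le\frac{Cr^{3\theta}}{\sqrt rS}\,\mathcal B\le\frac{\mathcal B}2 .$$

Thus $\mathcal B-\mathcal D\mathcal A\ge r^{-2A}/128$ with overwhelming probability.

*Step 4: passing to the rate $R$.* Lemma 3 with $g=r$, together with (3.2), gives

$$\sup|f'|\le Cr^2,\qquad \sup|\omega'|\le Cr^5,\qquad \mathcal B-\mathcal D\mathcal A=O(r^3).$$

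Lemma 6 of the Appendix gives $f(R)\ge\delta/(2r)$.

Let $\Delta=r^{-2A-10}$. Then $\Pr(|\mathcal I-R|\le\Delta)\ge\delta\Delta/(2r)$ for large $r$. By Cauchy–Schwarz, the exceptional event of Step 3 contributes less than any power of $1/r$ to the expectation below. Hence, for some $c_0>0$,

$$\frac1{2\Delta}\int_{R-\Delta}^{R+\Delta}\omega(y)\,dy=\frac1{2\Delta}E\big[\mathcal B-\mathcal D\mathcal A;\ |\mathcal I-R|\le\Delta\big]\ge c_0r^{-2A-1}.$$

This average differs from $\omega(R)$ by at most $Cr^5\Delta=Cr^{-2A-5}$. So $\omega(R)>0$, contradicting (3.3). ∎

## 4 Beyond the Gaussian Approximation

### 4.1 Expansion of the Mutual Information

Put $\eta=\sqrt r\,\sigma$, and let $\|\cdot\|_F$ be the Frobenius norm.

**Lemma 4.** *Suppose that $r\le n$, that $P$ is bounded by a fixed power of $n$, and that $\eta\le Cn^{-2/5}$. Then $\|N\|_F=O(\eta)$, $\|(1+P)K-\mathbf I\|_F=O(\eta)$, and*

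$$\mathcal I=r\log(1+P)+X-\tfrac12\eta^2+O(\eta\sigma+\eta^3). \tag{4.1}$$

*Proof.* Expand $\operatorname{tr}N^2$ over pairs of columns. Its mean is $r^2\sum\hat q_j^2=\eta^2$. The diagonal terms are independent, with variances at most $Cr^3\hat q_j^4$. The terms belonging to distinct unordered pairs $\{i,j\}$ are centered and uncorrelated, with variances at most $Cr^2\hat q_i^2\hat q_j^2$. By (A3),

$$\operatorname{tr}N^2=\eta^2+O(\eta\sigma),$$

and in particular $\|N\|_F=O(\eta)$.

On the event $\|N\|_F\le1/2$, the claims follow by expanding $(\mathbf I+N)^{-1}$ and $\log\det(\mathbf I+N)$. The complementary event has probability at most $C_p\eta^p$ for every $p$. On it we use $K\le\mathbf I$ and $0\le\mathcal I\le r\log(1+P)+X$. These bounds lose only a fixed power of $n$, so that event contributes $O(\eta^3)$. ∎

### 4.2 Many Receive Antennas

Here $n=r\to\infty$, $P\le r^A$ and $\sigma\le r^{-9/10}$. Thus $\eta\le r^{-2/5}$ and $\ell=\sigma$. Put

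$$\mu=r\log(1+P)-\eta^2/2,\qquad x=(R-\mu)/\sigma,\qquad \varphi=\Phi' .$$

For distinct $i,j,k$ we need the following weights, of degree $d$ in $G$.

| $\psi$ | $1$ | $\lvert G_{ij}\rvert^2$ | $G_{ii}G_{jj}$ | $Z_{ijk}$ | $G_{ii}\lvert G_{jk}\rvert^2$ | $G_{ii}G_{jj}G_{kk}$ |
|---|---|---|---|---|---|---|
| $(1+P)^d\,m_\psi$ | $1$ | $r$ | $r^2$ | $r$ | $r^2$ | $r^3$ |

**Lemma 5.** *For each of these weights and for $m=0,1,2$, uniformly in $R$ and in the indices,*

$$\sigma^{m+1}\langle\psi\rangle^{(m)}(R)/m_\psi=\varphi^{(m)}(x)+o(1).$$

*Proof.* The delicate weight is $Z_{ijk}$, whose typical size exceeds its mean by a factor $\sqrt r$. To handle it, we separate the directions of $h_i,h_j,h_k$ from all the other randomness. When $t=2$, the index $k$ is omitted.

Let $\tilde K$ and $\tilde{\mathcal I}$ be formed without these three columns. Then $(1+P)\tilde K=(\mathbf I+\tilde N)^{-1}$, where $\tilde N=N-\sum_{a=i,j,k}\hat q_ah_ah_a^\dagger$. Since $\hat q_a\le\sigma/\sqrt r$, both $\|\tilde N\|_F$ and $\operatorname{tr}\tilde N$ are $O(\eta)$.

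As in Lemma 4, the matrix $\mathcal E=(1+P)\tilde K-\mathbf I$ then satisfies $\|\mathcal E\|_F=O(\eta)$ and $\operatorname{tr}\mathcal E=O(\eta)$. It is independent of the three columns. Hence, for $a,b\in\{i,j,k\}$ and $\tilde G_{ab}=h_a^\dagger\tilde Kh_b$,

$$(1+P)\tilde G_{ab}=W_{ab}+O(\eta).$$

Set $d_a=1+\hat q_a\Gamma_a=1+O(\eta)$. The $3\times3$ matrix $\mathbf I+\operatorname{diag}(q_a)\tilde G$ has diagonal entries $d_a+O(\sigma^2)$ and off-diagonal entries $O(\sigma)$. Its determinant $D\ge1$ is therefore $d_id_jd_k+O(\sigma^2)$. We also have the exact identities

$$\mathcal I=\tilde{\mathcal I}+\log D,\qquad DG_{ij}=\tilde G_{ij}(1+q_k\tilde G_{kk})-q_k\tilde G_{ik}\tilde G_{kj}.$$

Consequently,

$$\mathcal I=\tilde{\mathcal I}+\log(d_id_jd_k)+O(\sigma^2),\qquad (1+P)G_{ij}=\frac{W_{ij}}{d_id_j}+O(\eta). \tag{4.2}$$

Lemma 4 gives $(1+P)G_{ii}=r(1+O(r^{-2/5}))$.

Let $\mathcal F$ be generated by the other columns and by $\Gamma_i,\Gamma_j,\Gamma_k$. The three directions are uniformly distributed and independent, so

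$$E[|W_{ij}|^2\mid\mathcal F]=\frac{\Gamma_i\Gamma_j}r,\qquad E[W_{ji}W_{kj}W_{ik}\mid\mathcal F]=\frac{\Gamma_i\Gamma_j\Gamma_k}{r^2}.$$

Since $W_{ij}=O(\sqrt r)$, each weight in the table can be written as

$$\psi/m_\psi=\psi_0+O(r^{-2/5}),\qquad \psi_0=O(\sqrt r),\qquad E[\psi_0\mid\mathcal F]=1+O(r^{-2/5}).$$

By (4.2), $\mathcal I$ is $\mathcal F$-measurable up to an error $O(\sigma^2)$. Therefore

$$E[\psi e^{iu(\mathcal I-\mu)/\sigma}]/m_\psi=Ee^{iu(\mathcal I-\mu)/\sigma}+O\big((1+|u|)r^{-2/5}\big).$$

By (4.1), $(\mathcal I-\mu)/\sigma=X/\sigma+O(r^{-3/10})$. For $|u|\le r^{1/50}$, the gamma characteristic function gives

$$\log Ee^{iuX/\sigma}=-u^2/2+O(|u|^3r^{-1/2}).$$

On this range we conclude that

$$E[\psi e^{iu(\mathcal I-\mu)/\sigma}]/m_\psi=e^{-u^2/2}+O\big((1+|u|)^3r^{-3/10}\big).$$

The error, multiplied by $1+u^2$, has integral $o(1)$ over $|u|\le r^{1/50}$.

For larger $|u|$, apply (3.2) and Lemma 3 with $g=r/(1+P)$. They bound the left side by $Cr^2|u|^{-200}$, whose contribution is also $o(1)$. Fourier inversion completes the proof. ∎

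Taking $\psi=1$ shows that $x=z+o(1)$ at $R=C_\epsilon(Q)$. This is the expansion in Remark 2. Substituting Lemma 5 into (2.3) and (2.4) gives, at this rate,

$$\frac{(1+P)^2\sigma^2}{r}\,\Omega_{ij}=\varphi(z)(s-z)+o(1+s), \tag{4.3}$$

$$\frac{(1+P)^3\sigma^3}{r}\,\Theta_{ijk}=\varphi(z)(1-z^2+3zs-s^2)+o(1+s^2). \tag{4.4}$$

**Proof of Theorem 2.** Let $Q$ be optimal. If $\sigma>r^{-9/10}$, then $Q$ is uniform by Proposition 1. In that case $\kappa=s>r^{1/10}>z$, and all the assertions hold.

Otherwise (4.3) applies, and Lemma 2 gives

$$\begin{aligned} s&\le z+o(1) &&\text{if } Q \text{ is not uniform},\\ s&\ge z-o(1) &&\text{if } \operatorname{rank}Q\ge2 .\end{aligned} \tag{4.5}$$

There are three cases:

- If $Q$ is uniform, then $s=\kappa\ge z-o(1)$.
- If $Q$ has rank one, then $s=\kappa\sqrt t\le z+o(1)$.
- In every other case, $s=z+o(1)$ and $s\in[\kappa,\kappa\sqrt t]$.

This proves (ii) and (iii).

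For (i), suppose that two distinct indices $j,k$ satisfy $0<q_j,q_k<q_1$. Then $s=z+o(1)$, and the right side of (4.4) is $\varphi(z)(1+z^2)+o(1)$. So $\Theta_{1jk}>0$, and (2.5) gives

$$\Omega_{1k}-\Omega_{jk}=(q_1-q_j)\Theta_{1jk}>0 .$$

But Lemma 2 gives $\Omega_{1k}\le0\le\Omega_{jk}$, a contradiction. Hence at most one positive eigenvalue is smaller than $q_1$. ∎

The final step adapts the argument of [5] for $r=1$. There the required sign follows from the unimodality of sums of exponential variables. Here it comes from (4.4).

### 4.3 Many Transmit Antennas

We now prove Theorem 1. After passing to a subsequence, either $t\le r^{10}$ throughout or $t>r^{10}$ throughout.

If $t\le r^{10}$, then $r\to\infty$ and $P\le r^{11A}$. Part (i) is contained in Theorem 2. In part (ii), the uniform covariance has $\sigma=\kappa/r\le z/r$. By (4.5), it can be optimal only if $\kappa\ge z-o(1)$, which is excluded.

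It remains to treat $t>r^{10}$, where $r$ may stay bounded. Take $n=t$, and note that $\kappa\le t^{-7/20}\to0$. Let $\sigma_0=\kappa/r$ be the value of $\sigma$ for uniform power, and put $\mu_0=r\log(1+P)$. For any $Q$ with $\sigma\le C\sigma_0$, Lemma 4 applies and gives

$$(\mathcal I-\mu_0)/\sigma=X/\sigma+O(t^{-7/20}). \tag{4.6}$$

*Proof of (ii).* Use equal power on either $t$ or $\lfloor t/2\rfloor$ antennas. In both cases $X/\sigma$ is a standardized gamma variable whose shape tends to infinity. Hence

$$C_\epsilon(Q)=\mu_0+(z+o(1))\sigma . \tag{4.7}$$

The second choice has $\sigma\ge\sqrt2\sigma_0$. Since $z\ge\delta$, it has the larger quantile.

*Proof of (i).* Now $z\le-\delta/2$ for large $t$, so $\epsilon$ stays bounded away from $1/2$. Let $Q$ be optimal and let $R=C_\epsilon(Q)$. Below, $\gamma$ denotes positive constants depending only on $\delta$.

*Step 1: many antennas carry substantial power.* By (4.7) and optimality, $R\ge\mu_0-(|z|+1)\sigma_0$. By (A2), the density of $X$ is at most $1/\sigma$. So (2.2) gives

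$$\epsilon\ge\Pr(X\le R-\mu_0)\ge\tfrac12-(|z|+1)\sigma_0/\sigma .$$

Therefore $\sigma\le C\sigma_0$, and (4.6) applies to $Q$.

The antennas with $q_j\ge P/(2t)$ carry total power at least $P/2$. Since $\operatorname{tr}Q^2\le C^2P^2/t$, the Cauchy–Schwarz inequality shows that there are at least $\gamma t$ of them. Writing $v_j=\hat q_j/\sigma$, each of them has $v_j\ge\gamma/\sqrt{rt}$. It follows that

$$|Ee^{iuX/\sigma}|\le\big(1+\gamma u^2/(rt)\big)^{-\gamma rt}. \tag{4.8}$$

We also have $c_j=r\hat q_j$ and

$$\tau\ge\frac{\sum_jc_j^2\Gamma_j}{r(1+\|N\|_F)} .$$

Keeping only those $\gamma t$ antennas in the sum shows that $S^2/\tau=O(1)$. Thus Lemma 3(b) applies, with $g=r/(1+P)$.

*Step 2: reduction to a scalar density.* Let $p_t$ be the density of $X/\sigma$ under the probability weight $\Gamma_1\Gamma_t/r^2$, and let $\hat p_t$ be its characteristic function. The weight raises the shapes of $\Gamma_1$ and $\Gamma_t$ by one. So $p_t$ is log-concave, has bounded mean and variance, and $\hat p_t$ also satisfies (4.8).

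Lemma 4 gives

$$(1+P)^2|G_{1t}|^2/r=|W_{1t}|^2/r+O(t^{-7/20}).$$

Together with (4.6) and $E[|W_{1t}|^2\mid\Gamma_1,\dots,\Gamma_t]=\Gamma_1\Gamma_t/r$, this yields

$$\frac{(1+P)^2}rE\big[|G_{1t}|^2e^{iu(\mathcal I-\mu_0)/\sigma}\big]=\hat p_t(u)+O\big((1+|u|)t^{-7/20}\big).$$

Use this estimate for $|u|\le t^{1/20}$. For larger $|u|$, use (4.8) and the bound $C_mr|u|^{-m}$ supplied by (3.2) and Lemma 3. Fourier inversion and (2.3) then give

$$\frac{(1+P)^2\sigma^2}r\,\Omega_{1t}\ge p_t'(x)+o(1),\qquad x=\frac{R-\mu_0}\sigma . \tag{4.9}$$

By (4.6), $\Pr(X/\sigma\le x)=\epsilon+o(1)$. Chebyshev's inequality bounds $x$ from below. The median bound in (2.2), with the density bound of Step 1, gives $x\le\epsilon-\frac12+o(1)$. We may therefore assume that $x\to x_\infty<0$.

*Step 3: the scalar density is increasing at $x$.* Repeat the integration by parts of Section 3.1 for the variable $X/\sigma$, with $\mathcal V=\sum_jv_j\Gamma_j\,\partial/\partial\Gamma_j$. Put $\tau_0=\sum_jv_j^2\Gamma_j$. Then $p_t'(y)$ is the density of $X/\sigma$ at $y$ with the weight

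$$\frac{\Gamma_1\Gamma_t}{r^2\tau_0}\Big(-y+v_1+v_t-\frac{\sum_jv_j^3\Gamma_j}{\tau_0}\Big).$$

Since $v_1$ is the largest $v_j$, this weight is nonnegative for $y\le0$. Thus $p_t$ is nondecreasing on $(-\infty,0]$. Related bounds on modes appear in [5, 9].

By tightness and (4.8), a subsequence of $p_t$ converges uniformly, together with its first derivative, to a log-concave density $p$. Its characteristic function is bounded by $e^{-\gamma u^2}$. So $p$ is real analytic, and hence everywhere positive.

If $p'(x_\infty)=0$, log-concavity would make $x_\infty$ a global maximum. Then $p$ would be constant on $[x_\infty,0]$, which is impossible for an analytic density. Thus $p'(x_\infty)>0$.

By (4.9), $\Omega_{1t}>0$ for large $t$. Lemma 2 now gives $q_1=q_t$, so $Q$ is uniform. This completes the proof of Theorem 1. ∎

## 5 Concluding Remarks

For large arrays, equal power is exactly optimal below the outage level $\Phi(\kappa)$, up to a vanishing window. In that range, the Painlevé V representation of [1] describes the outage capacity of the channel itself. When there are many receive antennas, Telatar's form of the optimizer becomes correct at every fixed level once a single antenna is allowed an intermediate power.

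We have not solved the problem for all array sizes. The thresholds $N_0$ and $r_0$ are not explicit, and Theorem 3 is our only result for small arrays. For bounded $r$ we do not determine the optimizer above level $1/2$.

The proof of Theorem 3 suggests that equal power is optimal for every $r$ and $t$ whenever $R\le r\log(1+P)$. By (2.2), this would cover all outage levels up to $1/2$. We leave it as a conjecture.

## 6 Appendix: Some Relevant Probability Inequalities

We use the following published results.

**(A1)** If $g$ is a convex integrable function of a Gaussian vector, then $\Pr(g\le Eg)\ge1/2$ [10].

**(A2)** Convolutions of log-concave densities are log-concave. This applies to gamma densities of shape at least one. A log-concave density with standard deviation $\sigma$ is bounded by $1/\sigma$, and its hazard rate is nondecreasing [11].

**(A3)** A polynomial $Y$ of degree $d$ in Gaussian variables satisfies $\|Y\|_p\le C_{d,p}\|Y\|_2$, whatever the number of variables [12].

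**(A4)** If $Y$ is a square-integrable function of independent variables $\xi_1,\dots,\xi_r$, then $\operatorname{Var}Y\le\sum_aE\operatorname{Var}(Y\mid\xi_b,\ b\ne a)$. This is the Efron–Stein inequality [13].

**Lemma 6.** *For every $Q\ne0$ and $R>0$, we have $F(1-F)\le rf$ at the rate $R$.*

*Proof.* Let $p$ be a log-concave density on $(0,\infty)$, with distribution function $U$ and mode $m$. We first show that

$$U(y)(1-U(y))\le y\,p(y).$$

If $y\le m$, then $U(y)\le yp(y)$. If $y>m$, then $U(y)\le yp(m)$, while the increasing hazard rate gives $p(y)/(1-U(y))\ge p(m)$. The inequality follows in both cases.

Now condition on all rows of $H$ except row $a$. Then $\mathcal I=\mathcal I_a+\log(1+Y_a)$, where $\mathcal I_a$ is fixed and $Y_a$ is a nonzero positive semidefinite Hermitian form in that row. Thus $Y_a$ is a sum of independent exponential variables, and it has a log-concave density $p$.

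The conditional density of $\mathcal I$ at $R$ is $(1+y)p(y)$, where $y=e^{R-\mathcal I_a}-1$. By the inequality above, it is at least the conditional variance of $1_{\{\mathcal I\le R\}}$. Take expectations, sum over the $r$ rows, and apply (A4). ∎
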